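\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\arsinh}{arsinh}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\PSPACE}{\textup{PSPACE}}
\newcommand{\ZONE}{\textup{ZONE}}

\title[Zone diagrams are PSPACE-complete]{The computation of zone diagrams is PSPACE-complete in dimension three and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A zone diagram is an implicitly defined relative of the Voronoi diagram: each region consists of the points which are at least as close to its site as to the other regions. The problem of computing it was raised by Asano, Matou\v{s}ek and Tokuyama when they introduced it. We show that approximate point location in the zone diagram of finitely many rational points is \PSPACE-complete in every Euclidean space of dimension at least three. The problem remains hard when the sites lie in a fixed ball and the permitted error is a fixed constant, and it is \PSPACE-hard even to decide whether a region is bounded. The same holds for two sites, each of which is a finite set, that is, for distance trisectors. Membership in \PSPACE\ follows from an error estimate for the standard iteration whose rate depends only on the number of points. As a byproduct, a single region in the zone diagram of $n$ points in $\R^3$ can have $2^{\Omega(n)}$ faces.
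\end{abstract}

\maketitle

\section{\bf Introduction}\label{sec:Intro}

\subsection{Background}
In the Voronoi diagram of sites $P_1,\ldots,P_s$, a point belongs to the region of $P_a$ when no other site is nearer to it. For finite sites this can be checked by comparing finitely many distances. The diagram is also small: for $n$ points in $\R^3$ it has $O(n^2)$ faces \cite{Aur}. In a \emph{zone diagram}, a point belongs to the region of $P_a$ when no other \emph{region} is nearer to it than $P_a$ is. The regions are thus the solution of a fixed point equation, and the definition offers no membership test.

Zone diagrams were introduced by Asano, Matou\v{s}ek and Tokuyama \cite{AMT1,AMT2}, who proved existence and uniqueness for point sites in the Euclidean plane. Existence was later established in other settings \cite{ReemReich,KRR}. Kawamura, Matou\v{s}ek and Tokuyama \cite{KMT} proved existence and uniqueness for positively separated closed sites in Euclidean spaces of any finite dimension. The case of two sites is that of distance trisectors; see \cite{IKMRT}.

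The question of computation appears already in the title of \cite{AMT2}. For two points in the plane the boundary curve is not algebraic \cite{MO}, but it can be evaluated in time polynomial in the number of required digits \cite{AMT1}. For more sites, an iteration which produces inner and outer approximations was proposed in \cite{AMT2}. Reem \cite{Reem} proved a convergence theorem for this iteration in a class of spaces which includes $\R^d$, and described a ray-shooting implementation. He counted the operations in terms of the number of iterations and the number of rays, and left open how large these must be for a prescribed accuracy. A relaxed variant of zone diagrams and its computation were studied in \cite{BKK}. We know of no published hardness result for zone diagrams. The experiments reported in \cite{Reem}, in which a handful of iterations usually suffice, might suggest that the problem is easy in every fixed dimension, at least at a coarse resolution.

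\subsection{Contributions}
We determine the complexity of the problem in every dimension $d\geq3$. Approximate point location in a zone diagram is \PSPACE-complete, both for point sites and for two finite sites (Theorem \ref{thm:Main}).

The hardness does not come from a demand for high output precision. It holds with a fixed query point, a fixed error margin and sites in a fixed ball. It also holds for the qualitative question of whether a region is bounded (Theorem \ref{thm:Hard}). Thus, unless $\textup{P}=\PSPACE$, no polynomial time algorithm can draw even a rough picture of every three-dimensional zone diagram.

For the matching upper bound we prove that polynomially many iterations suffice, in any dimension and even when the distances between the points vary over an exponential range (Theorem \ref{thm:Rate}). Our construction also gives an unconditional exponential lower bound on the number of faces (Theorem \ref{thm:Faces}).

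\subsection{Paper layout}
Section \ref{sec:Def} contains the definitions. The idea of the reduction is described informally in Section \ref{sec:Qual}, and the main theorems are stated in Section \ref{sec:Thms}. The sites are constructed in Section \ref{sec:Constr}. Section \ref{sec:Faces} concerns the number of faces. The proofs are in Section \ref{sec:Proofs}, and Section \ref{sec:End} lists some remaining questions.

\section{Notation and a few definitions}\label{sec:Def}

We work in $\R^d$ with the Euclidean norm $|\cdot|$ and the standard basis $e_1,\ldots,e_d$. The closed ball with center $x$ and radius $r$ is $B(x,r)$. For nonempty $P,A\subseteq\R^d$ let
\[
\dom(P,A):=\{x:\dist(x,P)\leq\dist(x,A)\}.
\]

\begin{defin}
Let $P_1,\ldots,P_s$, $s\geq2$, be disjoint nonempty finite subsets of $\R^d$, called the sites. Their zone diagram is the tuple $(R_1,\ldots,R_s)$ of nonempty sets satisfying $R_a=\dom(P_a,\bigcup_{b\neq a}R_b)$ for all $a$.
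\end{defin}

There is exactly one such tuple \cite[Theorem 1.1]{KMT}. We speak of \emph{point sites} when all the sites are singletons.

It is convenient to split the regions into convex pieces. Let $p_1,\ldots,p_n$ be all the points of all the sites. Call $p_i$ and $p_j$ \emph{rivals}, and write $i\sim j$, if they belong to different sites. The \emph{zone} of $p_i\in P_a$ is $Z_i:=\dom(p_i,\bigcup_{b\ne a}R_b)$. Then $R_a$ is the union of the zones of the points of $P_a$. For a tuple $S=(S_1,\ldots,S_n)$ with $p_i\in S_i$ put
\[
\Dom(S)_i:=\dom\Bigl(p_i,\bigcup_{j\sim i}S_j\Bigr).
\]
This set is an intersection of closed halfspaces containing $p_i$, and the tuple $Z$ of zones satisfies $Z=\Dom(Z)$. The inner and outer approximations of \cite{AMT2,Reem} are
\[
I^0:=(\{p_i\})_{i},\qquad O^k:=\Dom(I^k),\qquad I^{k+1}:=\Dom(O^k).
\]
Since $\Dom$ reverses componentwise inclusion, induction gives
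\[
I^k\subseteq I^{k+1}\subseteq Z\subseteq O^{k+1}\subseteq O^k.
\]
If $i\sim j$, then by definition
\begin{equation}\label{eq:rival}
|x-p_i|\leq|x-y|\quad\text{whenever }(x,y)\in O^k_i\times I^k_j\text{ or }(x,y)\in Z_i\times Z_j.
\end{equation}
In particular $\dist(p_i,O_j^0)\geq|p_i-p_j|/2$. Hence, as observed in \cite{AMT2,KMT,Reem},
\begin{equation}\label{eq:ball}
B(p_i,\eta/4)\subseteq I^1_i\subseteq Z_i\quad\text{if all rivals of $p_i$ are at distance at least $\eta$ from it.}
\end{equation}

\begin{defin}
The problem \ZONE\ is the following. The input consists of finite sites $P_1,\ldots,P_s\subset\Q^d$, a point $q\in\Q^d$ and a rational $\eps>0$, all written in binary. It is promised that either $q\in R_1$ or $\dist(q,R_1)\geq\eps$. One has to decide which of the two holds.
\end{defin}

The promise removes the need for exact comparisons with a boundary which may be transcendental. Hardness always refers to polynomial time many-one reductions whose outputs satisfy the promise.

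\section{A qualitative description of the reduction}\label{sec:Qual}

A suitable small cluster of points, which we call a flower, has only small zones, because its points block one another. The rest of the diagram sees it as an obstacle which does not grow. (The idea of such clusters goes back to an example in \cite{AMT2}.) By placing flowers around a point we can confine its zone to a narrow flat ribbon, which extends in one direction until it is stopped by another zone.

In three dimensions the far end of such a ribbon is a curve, that is, the graph of a function of one variable. This function is the information which the ribbon carries. Four operations are available.
\begin{itemize}
\item If one ribbon stops another, then a bump on the first produces a dent in the second. This negates the function.
\item Slightly displacing a site across its ribbon shifts the argument of the function.
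\item A ribbon which is stopped by two others carries a pointwise minimum.
\item One ribbon can stop two others, so a function can be used twice.
\end{itemize}
With five ribbons we pass from a function $F$ to $\min\{-F(t+b),-F(t-b)\}$. This is one move of a two-player game, evaluated at all positions $t$ simultaneously. A chain of such blocks evaluates a game tree of exponential size.

The outcome is a tiny displacement of the end of the last ribbon. To magnify it we add a point whose zone is confined to a thin cone around a ray. The zone contains the whole ray if the last ribbon stays behind a certain hyperplane, and it is bounded if the ribbon crosses that hyperplane by the prescribed tiny amount.

\section{The complexity theorems}\label{sec:Thms}

\begin{thm}\label{thm:Main}
\ZONE\ can be solved in polynomial space, even if $d$ is part of the input. For every fixed $d\geq3$ it is \PSPACE-complete, both when restricted to point sites and when restricted to two sites.
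\end{thm}

The lower bound holds in the following stronger form.

\begin{thm}\label{thm:Hard}
Fix $d\geq3$. Each of the following problems is \PSPACE-hard, both for point sites in $\Q^d$ and for two finite sites in $\Q^d$.
\begin{enumerate}[(a)]
\item Given sites such that $16e_1\in P_1$ and all the other points lie in $B(0,1)$, distinguish between the cases
\[
B(9e_1,1/2)\subseteq R_1\qquad\text{and}\qquad\dist(9e_1,R_1)\geq1.
\]
\item Decide whether $R_1$ is bounded.
\end{enumerate}
\end{thm}

The upper bound rests on the next estimate.

\begin{thm}\label{thm:Rate}
There is an absolute constant $C$ with the following property. Suppose that $1\leq|p_i-p_j|\leq M$ for all $i\neq j$. Then for all $k\geq1$, all $i$ and all $x\in O_i^k\cap B(p_i,M)$,
\[
\dist(x,I_i^k)\leq(4M)^{Cn^4}\exp\Bigl(-\frac{k}{Cn^2}\Bigr).
\]
\end{thm}

The important feature is that $M$, which may be exponential in the input length, does not affect the rate. The proof follows a discrepancy between the inner and outer approximations from one zone to another, as in the uniqueness proof of \cite{KMT}. That proof measures progress by a quantity which deteriorates as $M$ grows. We measure it relative to the distances between pairs of zones, of which there are fewer than $n^2/2$.

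\section{The actual construction of the sites}\label{sec:Constr}

Fix $d\geq3$. We write points of $\R^d$ as $(x,y,z)\in\R\times\R^{d-2}\times\R$. A number in the position of $y$ stands for that multiple of the first basis vector of $\R^{d-2}$.

\subsection{The game}\label{subsec:Game}
The data of the construction are integers $b_1,\ldots,b_N$, $N\geq1$. They define even $1$-Lipschitz functions by
\begin{equation}\label{eq:F}
F_0(t):=-|t|,\qquad F_k(t):=\min\{-F_{k-1}(t+b_k),\,-F_{k-1}(t-b_k)\}.
\end{equation}

A \emph{subset-sum game} consists of a list of $2r$ pairs of natural numbers and a target. Two players go through the list, alternately choosing one number from the current pair. The second player wins if the chosen numbers add up to the target. Deciding whether the second player has a winning strategy is \PSPACE-complete; see Fearnley and Jurdzi\'nski \cite[Section 3]{FJ}, who build on Travers \cite{Travers}.

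Twice a member of the pair $\{u,u'\}$ equals $(u+u')\pm(u-u')$. Let $N:=2r+1$, let $b_{2r},\ldots,b_1$ be the differences $u-u'$ in the order of play, and let $b_N$ be the sum of all the numbers $u+u'$ minus twice the target. Since $F_{2r}$ is even,
\[
F_N(0)=-F_{2r}(b_N)=\max_{\pm}\min_{\pm}\cdots\max_\pm\min_{\pm}\,|b_N\pm b_{2r}\pm\cdots\pm b_1|.
\]
This integer vanishes exactly when the second player wins. Hence \emph{it is \PSPACE-hard to distinguish between $F_N(0)=0$ and $F_N(0)\geq1$.}

\subsection{Flowers}
Rational points are dense on the sphere of radius $200$ about the origin. Among them choose a maximal set $\mathcal F'$ with mutual distances at least $4$. For each point of $\mathcal F'$ choose a rational point of the sphere at distance between $1$ and $3/2$ from it, and let $\mathcal F''$ be the set of these companions. The set $\mathcal F:=\mathcal F'\cup\mathcal F''$ has mutual distances at least $1$, and every point of the sphere is within distance $6$ of both $\mathcal F'$ and $\mathcal F''$. This finite set depends only on $d$.

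The \emph{flower} with center $o$ and scale $\eta$ is $o+\eta\mathcal F$. The points of its half $o+\eta\mathcal F'$ will always be rivals of the points of its half $o+\eta\mathcal F''$. In particular, every point of every site has a rival in every flower.

\subsection{The skeleton}
A \emph{needle} $v$ is a segment $[x_v-\ell_v,x_v]\times\{y_v\}\times\{0\}$. Its left end is its \emph{base} and its right end is its \emph{tip}. Let $D_v$ be the ball of radius $\ell_v$ about the tip.

Put $o_0:=0$ and $o_{k+1}:=o_k+44\cdot10^k$. For $1\leq k\leq N$, block $k$ consists of the five needles below. The table is written in the \emph{local coordinates} of the block: $(x,y)$ stands for $(o_k+10^kx,\,10^ky,\,0)$, and lengths are to be multiplied by $10^k$.
\[
\begin{array}{c|c|c|c|c|c}
v&\text{base}&\text{tip}&\ell_v&\text{parents}&\Delta_v\\\hline
U_k^\pm&(-2,\pm4)&(3,\pm4)&5&X_{k-1}&3\\
V_k^\pm&(-1,\pm12)&(9,\pm12)&10&U_k^\pm&6\\
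X_k&(7,0)&(44,0)&37&V_k^+,\,V_k^-&35
\end{array}
\]
Block $0$ consists of the needle $X_0$ alone. Its parents are the two points $(9,\pm12,0)$, which we call the \emph{roots}.

The tip of $X_{k-1}$ is the local origin of block $k$. The triples $(3,4,5)$, $(6,8,10)$ and $(35,12,37)$ show that every parent $w$ of $v$ satisfies
\begin{equation}\label{eq:Pyth}
x_v-x_w=\Delta_v,\qquad\Delta_v^2+|y_v-y_w|^2=\ell_v^2.
\end{equation}
We put $A_v:=2(\ell_v-\Delta_v)$. We number the needles $0,\ldots,5N$ in order of nondecreasing length and identify each needle with its number. Parents then precede their children.

\subsection{Profiles}
To each needle we attach a rational \emph{lift} $c_v$, a quadratic polynomial $g_v(\zeta)=-\sigma_v\zeta^2+2\beta_v\zeta+\kappa_v$ with $\sigma_v\geq0$, and a Lipschitz function $h_v$. For $X_0$ these are $c_v=0$, $g_v=0$ and $h_v(\zeta)=-|\zeta|/2$.

For another needle $v$ with parent $w$, define $g_v$ by
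\begin{equation}\label{eq:g}
A_vg_v(\zeta)+(\zeta-c_v)^2=\min_{\zeta'\in\R}\bigl[(\zeta-\zeta')^2-2\Delta_vg_w(\zeta')\bigr].
\end{equation}
With $a_v:=1/(1+2\Delta_v\sigma_w)\in(0,1]$, the minimum is attained at
\[
L_v(\zeta):=a_v(\zeta+2\Delta_v\beta_w),
\]
and
\begin{equation}\label{eq:coef}
\sigma_v=\frac{a_v}{A_v},\qquad
\beta_v=\frac{c_v-2a_v\Delta_v\beta_w}{A_v},\qquad
\kappa_v=-\frac{4a_v\Delta_v^2\beta_w^2+c_v^2+2\Delta_v\kappa_w}{A_v}.
\end{equation}
Put
\[
h_{v,w}:=-\frac{2\Delta_v}{A_v}\,h_w\circ L_v,\qquad h_v:=\min_{w\text{ a parent of }v}h_{v,w}.
\]

The numbers $a_v$ and $\sigma_v$ do not depend on the lifts. Within block $k$ we abbreviate the subscripts to $U,V,X$. Let $\lambda_0:=1$, $\lambda_k:=\lambda_{k-1}a_Ua_Va_X$ and $\theta_k:=b_k/(2\lambda_{k-1}a_Ua_V\Delta_V)$. We choose
\[
c_{U_k^\pm}:=\pm A_U\theta_k,\qquad c_{V_k^\pm}:=\pm2a_V\Delta_V\theta_k,\qquad c_{X_k}:=0.
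\]
By \eqref{eq:coef} and induction, $\beta_v=\pm\theta_k$ for $v=U_k^\pm$, while $\beta_v=0$ for $v=V_k^\pm$ and $v=X_k$. The constants $\kappa_v$ do not depend on the sign. So the two parents of $X_k$ have the same polynomial, and \eqref{eq:g} is unambiguous. Moreover,
\[
\lambda_{k-1}\,L_{U_k^\pm}\bigl(L_{V_k^\pm}(L_{X_k}(\zeta))\bigr)=\lambda_k\zeta\pm b_k.
\]
The product of the three factors $2\Delta_v/A_v$ is $315/8$. With $m_k:=\frac12(315/8)^k$, induction therefore gives
\begin{equation}\label{eq:h}
h_{X_k,V_k^\pm}(\zeta)=-m_kF_{k-1}(\lambda_k\zeta\pm b_k),\qquad h_{X_k}(\zeta)=m_kF_k(\lambda_k\zeta).
\end{equation}

Let $W$ be the least integer exceeding $2^N/\lambda_N+1$ and all the numbers $|c_v|+2$ and $|L_v(0)|+2$. Put $W_v:=(5N+1-v)W$. If the needle $w$ is a parent of $v$, then
\begin{equation}\label{eq:window}
|\zeta|\leq W_v+1\quad\Longrightarrow\quad|L_v(\zeta)|\leq W_w-1.
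\end{equation}

All the numbers introduced here are rationals which are computable in polynomial time. Indeed, $\sigma_v$ is obtained from $\sigma_w$ by a fractional linear map whose coefficients are integers with $O(N)$ bits. The numbers $a_v,\lambda_k,\theta_k,c_v,\beta_v$ are then explicit products and quotients, and the recursion for $\kappa_v$ is linear. The reduction never evaluates the functions $h_v$.

We can also compute an integer $\Lambda\geq10^{N+6}$, with polynomially many bits, which bounds the absolute values of all these numbers, the number $1/\sigma_{X_N}$, the Lipschitz constants of the $h_v$, and the values of $|g_v|$, $|h_v|$ and $|h_{v,w}|$ on $[-W_v-1,W_v+1]$. Finally, let
\[
\tau:=\Lambda^{-C_0(N+1)},
\]
where $C_0$ is a sufficiently large integer depending only on $d$.

\subsection{The points}\label{subsec:Points}
All flowers have scale $\tau^9$. The points are the following.
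\begin{enumerate}[(i)]
\item For each needle $v$, the point $p_v:=(x_v-\ell_v,\,y_v,\,\tau c_v)$.
\item For each needle $v$, its \emph{guards}. These are the flowers centered at $p_v+f$, where $f$ ranges over
\[
-\tau^4e_1,\qquad\pm\tau^4e_l\quad(2\leq l\leq d-1),\qquad2\tau(\pm W_v-c_v)e_d.
\]
\item Two \emph{root flowers}, centered at $(9,12,\tau^2)$ and $(9,-12,-\tau^2)$.
\item The \emph{probe} $p_*:=(x_*,\,10^{N+2},\,0)$, where
\[
x_*:=x_{X_N}+\tau^2\kappa_{X_N}+\tau^3m_N/2.
\]
Its guards are the flowers centered at $p_*+f$, for $f=-\tau^4e_1$ and for $f=\pm\tau^4e_l-\tau^8e_1$, $2\leq l\leq d$.
\item Optionally, the \emph{far point} $p_\infty:=p_*+16\tau^{-4}e_1$.
\end{enumerate}
There are $\Theta(N)$ points, and they are computable in polynomial time.

In the version with point sites, each point is a site. In the version with two sites we color the points with two colors, as follows. The halves of each flower get different colors. The colors of the points $p_v$ alternate along the sequence $X_0,U_1^\pm,V_1^\pm,X_1,\ldots,X_N$, and the alternation continues with $p_*$ and then $p_\infty$. The proofs use only the rivalries which the two versions share.

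\section{A byproduct: regions with exponentially many faces}\label{sec:Faces}

For point sites and $j\neq i$, the part of the boundary of $Z_i$ which is due to $Z_j$ is
\[
\partial_jZ_i:=\{x\in Z_i:|x-p_i|=\dist(x,Z_j)\}.
\]
We call its connected components \emph{faces} of $Z_i$. The corresponding set in a Voronoi diagram of point sites is convex, so there each pair of sites contributes at most one face.

\begin{thm}\label{thm:Faces}
For every $d\geq3$ there is $c>0$ such that, for arbitrarily large $n$, there are $n$ point sites in $\R^d$ for which $\partial_2Z_1$ has at least $2^{cn}$ connected components.
\end{thm}

Thus any description of zone diagrams which lists the faces has exponential size in the worst case, independently of any assumption from complexity theory.

\section{Proofs of the complexity theorems and related claims}\label{sec:Proofs}

\subsection{The zones of the constructed points}
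In this subsection and the next one, $O(t)$ denotes a quantity of absolute value at most $\Lambda^Ct$, where $C$ depends only on $d$. In particular, $C$ does not depend on $C_0$ or on the needle under consideration.

\begin{lem}\label{lem:Flower}
Suppose that each point of a flower with center $o$ and scale $\eta$ is at distance at least $\eta$ from all its rivals. Then the zones of the points of the flower lie in $B(o,10^6\eta)$.
\end{lem}

\begin{proof}
We may assume that $o=0$ and $\eta=1$. Let $p\in\mathcal F$ and let $u$ be a unit vector. The half of $\mathcal F$ which does not contain $p$ has a point $p'$ with $|p'-200u|\leq6$. Then
\[
\ip{p'}{u}\geq200-\tfrac{36}{400}\geq\ip pu-\tfrac18.
\]
By \eqref{eq:ball}, the point $y:=p'+u/4$ lies in the zone of $p'$. It satisfies $\ip{y-p}u\geq1/8$ and $|y-p|\leq401$. If $p+tu$, $t\geq0$, lies in the zone of $p$, then $2t\ip{u}{y-p}\leq|y-p|^2$. Hence $t\leq4\cdot401^2<10^6-200$.
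\end{proof}

The lemma applies to all our flowers, since each center is at distance at least $\tau^4$ from the other centers and from the points $p_v,p_*,p_\infty$.

\begin{lem}\label{lem:Skeleton}
Let $v$ be a needle. The following sets are at distance at least $1/(3\ell_v)$ from $D_v$: every needle other than $v$ and its parents, the base of every needle other than $v$, and, if $v\neq X_0$, the roots.
\end{lem}

\begin{proof}
We first check disjointness, in the local coordinates of the block of $v$. The needles of later blocks lie in $\{|y|\geq40\}$ or in $\{x\geq114\}$. The balls of the present block lie in $\{|y|\leq37,\ x\leq81\}$, so they miss those needles. The needles and roots of earlier blocks lie either on the half-axis $\{x\leq0,\ y=0\}$ or in $\{x\leq-3.5,\ |y|\leq1.2\}$. Now consider each type of ball.
\begin{itemize}
\item The ball of $U_k^+$ lies in $\{x\geq-2,\ -1\leq y\leq9\}$ and meets the axis $y=0$ in $0\leq x\leq6$.
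\item The ball of $V_k^+$ lies in $\{y\geq2\}$ and meets the line $y=4$ in $3\leq x\leq15$.
\item The ball of $X_k$ lies in $\{x\geq7\}$ and meets the lines $y=\pm12$ in $9\leq x\leq79$.
\end{itemize}
The other two balls are mirror images. So $D_v$ meets the other needles and the roots only at the tips of the parents of $v$.

Return to the original coordinates. In each of the listed sets, the point nearest to the center of $D_v$ has integer coordinates, and so does that center. The distance from $D_v$ is therefore at least $\sqrt{\ell_v^2+1}-\ell_v\geq1/(3\ell_v)$.
\end{proof}

Write $Z_v$ for the zone of $p_v$. For a root $w$, let $Z_w$ be the union of the zones of the rivals of $p_{X_0}$ in the corresponding flower. For the root $w=(9,\pm12,0)$ put $h_{X_0,w}(\zeta):=\mp\zeta/2$, so that $h_{X_0}$ is again the minimum over the parents. Let $Q_v$ be the dominance region of $p_v$ with respect to the zones of its rivals in its own guards. Define
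\[
K_v:=Q_v\cap\bigcap_{w\text{ a parent of }v}\dom(p_v,Z_w),\qquad
r_{v,w}:=\tau^2g_v+\tau^3h_{v,w},\qquad r_v:=\tau^2g_v+\tau^3h_v.
\]
Clearly $Z_v\subseteq K_v\subseteq Q_v$. The next proposition says that the far end of $Z_v$ is the graph of $r_v$, up to an error of order $\tau^4$.

\begin{prop}\label{prop:Ribbon}
There is $C_1$, depending only on $d$, such that the following hold for every needle $v$, with $E_v:=\Lambda^{C_1(v+1)}$.
\begin{enumerate}[(a)]
\item $Z_v=K_v$, and this set lies within distance $O(\tau)$ of the needle $v$.
\item If $(x_v+\xi,y,\tau\zeta)\in Z_v$, then $|y-y_v|\leq d\tau^4$, $|\zeta|\leq W_v+1$ and $\xi\leq r_v(\zeta)+E_v\tau^4$.
\item If $|\zeta|\leq W_v-1$, then $(x_v+r_v(\zeta)-E_v\tau^4,\,y_v,\,\tau\zeta)\in Z_v$.
\item If $w$ is a parent of $v$, and $(x_v+\xi,y,\tau\zeta)\in Z_v$ is equidistant from $p_v$ and $Z_w$, then $|\xi-r_{v,w}(\zeta)|\leq E_v\tau^4$.
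\end{enumerate}
\end{prop}

\begin{proof}
The constant $C_0$ is chosen after $C_1$, so that $E_v\tau\leq1/\Lambda$ for all $v$. Throughout the proof, $S=(x_v+\xi,y,\tau\zeta)$.

\smallskip\noindent\emph{Step 1: the guards.}
Let $|S-p_v|\leq2\ell_v$, and let $T$ lie in a zone of the guard centered at $p_v+f$. By Lemma \ref{lem:Flower},
\[
|S-T|^2-|S-p_v|^2=|f|^2-2\ip{S-p_v}f+O(\tau^9).
\]
Substituting the vectors $f$, we see that every $S\in Q_v\cap B(p_v,2\ell_v)$ satisfies
\begin{equation}\label{eq:strip}
\xi\geq-\ell_v-\tau^4,\qquad|y-y_v|\leq d\tau^4,\qquad|\zeta|\leq W_v+1.
\end{equation}
We also see that $S\in B(p_v,2\ell_v)$ is an interior point of $Q_v$ if $\xi\geq-\ell_v$, $y=y_v$ and $|\zeta|\leq W_v-1$.

This step applies to all needles at once. The remaining steps proceed by induction on $v$.

\smallskip\noindent\emph{Step 2: a parent.}
Let $w$ be a parent of $v$, and put $\Phi_w(S):=\dist(S,Z_w)^2-|S-p_v|^2$. We drop the subscript $v$ from $\ell,\Delta,A,c,L$, and set $E_w:=1$ for a root. We claim that if $S$ satisfies \eqref{eq:strip} and $|\xi|\leq3\Lambda\tau^2$, then
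\begin{equation}\label{eq:Phi}
\Phi_w(S)=A\,(r_{v,w}(\zeta)-\xi)+O(E_w\tau^4).
\end{equation}
Since $|S-p_v|^2=\ell^2+2\ell\xi+\tau^2(\zeta-c)^2+O(\tau^4)$, the claim is equivalent to
\begin{equation}\label{eq:distw}
\dist(S,Z_w)^2=\ell^2+2\Delta\xi+\tau^2(\zeta-c)^2+A\,r_{v,w}(\zeta)+O(E_w\tau^4).
\end{equation}

If $w$ is a root, then by Lemma \ref{lem:Flower} the left side equals
\[
37^2+70\xi+(\tau\zeta\mp\tau^2)^2+O(\tau^4).
\]
This agrees with \eqref{eq:distw}, since $c=0$ and $A=4$.

Now let $w$ be a needle, and let $T=(x_w+\xi',y',\tau\zeta')\in Z_w$. By (b) for $w$ and \eqref{eq:Pyth}, we have $|y-y'|^2=\ell^2-\Delta^2+O(\tau^4)$. The first coordinate of $S-T$ is at least $\Delta+\xi-r_w(\zeta')-E_w\tau^4$, which is positive. Thus
\begin{equation}\label{eq:ST}
|S-T|^2\geq\ell^2+2\Delta\xi+\tau^2\bigl[(\zeta-\zeta')^2-2\Delta g_w(\zeta')\bigr]-2\Delta\tau^3h_w(\zeta')-O(E_w\tau^4).
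\end{equation}
Put $t:=|\zeta'-L(\zeta)|$. The bracket is a quadratic in $\zeta'$ with leading coefficient at least $1$. By \eqref{eq:g} it is at least $Ag_v(\zeta)+(\zeta-c)^2+t^2$. Also
\[
h_w(\zeta')\leq h_w(L(\zeta))+\Lambda t,\qquad \tau^2t^2-2\Delta\Lambda\tau^3t\geq-\Delta^2\Lambda^2\tau^4.
\]
This gives the lower bound in \eqref{eq:distw}. For the upper bound take $\zeta'=L(\zeta)$, and let $T$ be the point supplied by (c) for $w$, which is applicable by \eqref{eq:window}. For this $T$ the two sides of \eqref{eq:ST} agree up to $O(E_w\tau^4)$, and $t=0$. The claim follows.

We have $E_v\geq\Lambda^{C_1}E_w$. So if $C_1$ is large, \eqref{eq:Phi} shows that $\Phi_w$ is positive at $\xi=r_{v,w}(\zeta)-E_v\tau^4$ and negative at $\xi=r_{v,w}(\zeta)+E_v\tau^4$. It is also positive at $\xi=-\ell-\tau^4$, where $|S-p_v|=O(\tau)$ and $\dist(S,Z_w)\geq1$. The function $\Phi_w$ is an infimum of affine functions, hence concave. Therefore, for all $S$ satisfying \eqref{eq:strip},
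\begin{equation}\label{eq:sign}
\begin{aligned}
\Phi_w(S)&>0&&\text{if }\xi\leq r_{v,w}(\zeta)-E_v\tau^4,\\
\Phi_w(S)&<0&&\text{if }\xi\geq r_{v,w}(\zeta)+E_v\tau^4.
\end{aligned}
\end{equation}

By Step 1 and \eqref{eq:sign}, the set $K_v\cap B(p_v,2\ell)$ lies within $O(\tau)$ of the needle. In particular it does not reach the boundary of that ball. As $K_v$ is convex and contains $p_v$, it lies inside the ball. Step 1 and \eqref{eq:sign} now give all the assertions with $K_v$ in place of $Z_v$.

\smallskip\noindent\emph{Step 3: no other zone interferes.}
Suppose that $S_1\in K_v\setminus Z_v$, and let $S$ be the last point of $Z_v$ on the segment $[p_v,S_1]$. There are a rival $p$ of $p_v$ and a point $T$ in the zone of $p$ with $|S-T|=|S-p_v|$. The affine function $|\cdot-T|^2-|\cdot-p_v|^2$ is positive at $p_v$ and zero at $S$, so it is negative at $S_1$. Since $S_1\in K_v$, the point $p$ belongs neither to a guard of $v$ nor to a parent of $v$.

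A ball which is centered on the needle $v$, and has the base on its boundary, is contained in $D_v$. Since $S$ is within $O(\tau)$ of the needle, this and \eqref{eq:rival} give
\begin{equation}\label{eq:T}
\dist(T,D_v)=O(\tau),\qquad|T-p|\leq|T-S|\leq\ell_v+O(\tau).
\end{equation}
There are three cases.
\begin{itemize}
\item The point $p$ is in a guard of another needle, or in a root flower (and then $v\ne X_0$). By Lemma \ref{lem:Flower}, $T$ is within $O(\tau)$ of the base of that needle, or of the root.
\item We have $p=p_w$ for a needle $w\neq v$ which is not a parent of $v$. Then $T$ is within $O(\tau)$ of the needle $w$. For $w<v$ this is the induction hypothesis. For $w>v$ we have $\ell_v\leq\ell_w$, and it follows from the second inequality in \eqref{eq:T} and Step 1 for $w$.
\item The point $p$ is the probe, a point of its guards, or the far point. By \eqref{eq:T} the $y$-coordinate of $T$ has norm at least $62\cdot10^N$, whereas $D_v\subseteq\{|y|\leq37\cdot10^N\}$.
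\end{itemize}
Each case contradicts $\dist(T,D_v)=O(\tau)$, the first two by Lemma \ref{lem:Skeleton}. Hence $Z_v=K_v$.
\end{proof}

\subsection{The lower bounds}

\begin{proof}[{\bf Proof of Theorem \ref{thm:Hard}}]
Apply the construction to the integers obtained from a subset-sum game. Let $v=X_N$, and let $Z_*$ be the zone of the probe. Call all zones other than those of $p_*$ and $p_\infty$ \emph{ordinary}. By Lemma \ref{lem:Flower} and Proposition \ref{prop:Ribbon}, they lie within $O(1)$ of $p_*$, and hence in $B(p_*,\tau^{-4}/2)$.

\smallskip\noindent\emph{Case 1: $F_N(0)=0$.}
By \eqref{eq:h} we have $h_v(0)=0$, and so for all $\zeta$
\[
r_v(\zeta)\leq\tau^2\kappa_v-\tau^2\sigma_v\zeta^2+\tau^3\Lambda|\zeta|\leq\tau^2\kappa_v+O(\tau^4).
\]
Proposition \ref{prop:Ribbon}(b) gives $Z_v\subseteq\{x<x_*\}$. The guards of the probe are centered at least $\tau^8$ behind the hyperplane $x=x_*$, so their zones lie in the same halfspace. The remaining ordinary zones are much farther behind it. Hence
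\begin{equation}\label{eq:ray}
\text{each point }p_*+te_1,\ t\geq0,\text{ is closer to $p_*$ than to any ordinary zone.}
\end{equation}

\smallskip\noindent\emph{Case 2: $F_N(0)\geq1$.}
By \eqref{eq:h} and Proposition \ref{prop:Ribbon}(c), the zone $Z_v$ contains a point $T=(x_*+\mu,0,0)$ with $\tau^3/8\leq\mu\leq1$. Let $p_*+u\in Z_*$ with $|u|\geq1$. Each guard of the probe contains a rival $p_*+f+O(\tau^9)$ of $p_*$, and so
\[
\ip uf\leq\tau^8+O(\tau^9|u|).
\]
It follows that the coordinates of $u$ satisfy $u_l=O(\tau^4|u|)$ for $l\geq2$, and $u_1\geq-O(\tau^4|u|)$. Hence $u_1\geq|u|/2$. Since $p_v$ is a rival of $p_*$,
\[
O(1)=|T-p_*|^2\geq2\ip u{T-p_*}\geq\bigl(\mu-O(\tau^4)\bigr)|u|.
\]
Thus $|u|=O(\tau^{-3})$, and
\begin{equation}\label{eq:short}
Z_*\subseteq B(p_*,\tau^{-4}/2).
\end{equation}

\smallskip
For part (b), omit the far point and let $P_1$ be the site containing $p_*$. By \eqref{eq:ray} and \eqref{eq:short}, the region $R_1$ is unbounded in Case 1 and bounded in Case 2.

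For part (a), include the far point and let $P_1$ be the site containing it. Apply the similarity $S\mapsto\tau^4(S-p_*)$. The probe becomes $0$ and the far point becomes $16e_1$. All the other points and all ordinary zones lie in $B(0,1/2)$. The zone $Z_\infty$ of the far point lies in $\dom(16e_1,0)=\{x\geq8\}$.

In Case 1, this and \eqref{eq:ray} show that $4e_1\in Z_*$. Hence
\[
Z_\infty\subseteq\dom(16e_1,4e_1)=\{x\geq10\}.
\]
Since the probe is not in $P_1$, we get $\dist(9e_1,R_1)\geq1$.

In Case 2, all zones other than $Z_\infty$ lie in $B(0,1/2)$. A point of $B(9e_1,1/2)$ is at distance at least $8$ from them and at most $15/2$ from $16e_1$. So it belongs to $Z_\infty\subseteq R_1$.

The theorem follows from Subsection \ref{subsec:Game}, since \PSPACE\ is closed under complementation.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:Faces}}]
Use point sites and $N=2r$. Let $b_{2l-1}=2^l$ for $1\leq l\leq r$, let $b_{2l}=0$ for $l<r$, and let $b_N=1$. By \eqref{eq:F}, $F_{N-1}(t)$ is the distance from $t$ to the set
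\[
\{\pm2\pm4\pm\cdots\pm2^r\}=\{j\in\mathbb Z:\ j\equiv2\ (\mathrm{mod}\ 4),\ |j|<2^{r+1}\}.
\]
Let $v=X_N$ and $w^\pm=V_N^\pm$. For an odd integer $t$ with $|t|<2^r$, put $\zeta_t:=t/\lambda_N$. Then $|\zeta_t|\leq W_v-1$, and by \eqref{eq:h}
\[
r_{v,w^+}(\zeta_t)-r_{v,w^-}(\zeta_t)=
\begin{cases}
\phantom{-}2m_N\tau^3,&t\equiv1\pmod4,\\
-2m_N\tau^3,&t\equiv3\pmod4.
\end{cases}
\]
Note that $m_N\tau^3>E_v\tau^4$.

If $t\equiv1$, then Proposition \ref{prop:Ribbon}(b),(d) shows that $\partial_{w^+}Z_v$ misses the hyperplane $z=\tau\zeta_t$. If $t\equiv3$, then in the same way $\partial_{w^-}Z_v$ misses that hyperplane. In the latter case consider the rightmost point of $Z_v$ on the line $y=0$, $z=\tau\zeta_t$, which exists by (c). It is a boundary point of $Z_v=K_v$, and it is an interior point of $Q_v$ by Step 1 above. So it is equidistant from $p_v$ and the zone of a parent, which must be $w^+$.

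Thus $\partial_{w^+}Z_v$ alternately meets and misses $2^r$ parallel hyperplanes. It therefore has at least $2^{r-1}$ components, while $n=\Theta(r)$.
\end{proof}

\subsection{The error estimate}
We return to arbitrary finite sites satisfying the hypothesis of Theorem \ref{thm:Rate}. In this subsection the constants in $O(\cdot)$ are absolute.

For $k\geq1$, a \emph{$k$-gap} consists of rivals $p_i,p_j$ and three points:
\begin{itemize}
\item an \emph{outer point} $x\in O_i^k$;
\item an \emph{inner point} $x'$ in the open segment $(p_i,x)$;
\item a \emph{witness} $y\in O_j^{k-1}$ with $|x'-y|=|x'-p_i|$.
\end{itemize}
Its \emph{radius} is $b:=|x-p_i|$ and its \emph{width} is $\delta:=|x-x'|$. Since $|y-p_i|\geq1/2$, we have $b>1/4$. A $k$-gap is also an $l$-gap for $1\leq l\leq k$.

If $x\in O_i^k\setminus I_i^k$, we may take for $x'$ the last point of $I_i^k$ on $[p_i,x]$, and for $y$ a point of $\bigcup_{j\sim i}O_j^{k-1}$ nearest to $x'$. We call this a \emph{full} $k$-gap at $x$. Its width is at least $\dist(x,I_i^k)$. The outer point of any $k$-gap lies outside $I^k_i$, and a full $k$-gap at that point is at least as wide as the given one.

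Let $\omega>0$ be a sufficiently small absolute constant, and set
\[
\alpha:=\frac1{2n^2},\qquad\eps:=\omega^2\alpha,\qquad\gamma:=\eps^{-2}.
\]
The constants in $O(\cdot)$ will not depend on $\omega$. Given $\eta>0$, define the potential of a gap $G$ by
\[
\Psi_k(G):=\delta\,b^{-\gamma}\exp\Biggl(-\alpha\sum_{i<j,\ i\sim j}\arsinh\frac{b-\dist(I_i^k,I_j^k)}{\eta}\Biggr).
\]
The sets $I_i^k$ increase with $k$, so $\Psi_l(G)\geq\Psi_k(G)$ for $l\leq k$.

\begin{lem}\label{lem:Potential}
Let $k\geq3$, and let $G$ be a $k$-gap of radius $b$ and width $\delta\geq\eta$. Then there is a $(k-2)$-gap $G'$ of radius at most $b$ with $\Psi_{k-2}(G')\geq(1+\eps)\Psi_k(G)$.
\end{lem}

\begin{proof}
We may assume that $G$ is full, with data $i,j,x,x',y$. Suppose that there is no such $G'$. Rescale the space and $\eta$ so that $b=1$; the lower bound on the distances between the $p_l$ will not be used in this proof. Write
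\[
I_l:=I_l^{k-2},\qquad g:=1-\dist(I_i,I_j).
\]
The derivative of $t\mapsto\arsinh(t/\eta)$ is at least $1/(|t|+\delta)$. Compare $\Psi_{k-2}(G')$ with $\Psi_{k-2}(G)$, keeping only the pair $\{i,j\}$ in the sum. We find that every $(k-2)$-gap of radius $b'\leq1$ and width $\delta'$ satisfies
\begin{equation}\label{eq:H}
\delta'<(1+\eps)\,\delta\,(b')^{\gamma}\exp\Bigl(-\alpha\,\frac{1-b'}{|g|+(1-b')+\delta}\Bigr).
\end{equation}

\smallskip\noindent\emph{Step 1: three consequences of \eqref{eq:H}.}
First, moving the outer point of $G$ halfway to $x'$ gives $1/2<(1+\eps)(1-\delta/2)^\gamma$. Hence $\delta=O(\eps^2)$.

Second, for $\xi\in O_l^{k-2}\cap B(p_l,1)$ let $\xi^-$ be obtained by moving $\xi$ a distance $(1+\eps)\delta$ towards $p_l$, stopping at $p_l$ if it is reached. If $\xi\notin I_l$, apply \eqref{eq:H} to a full gap at $\xi$. In either case we get
\begin{equation}\label{eq:minus}
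\xi^-\in I_l.
\end{equation}

Third, since $\eps/\alpha=\omega^2$,
\begin{equation}\label{eq:wide}
\delta'\geq(1-O(\eps))\delta\quad\Longrightarrow\quad b'\geq\tfrac34\ \text{ and }\ 1-b'=O(\omega^2)(|g|+\delta).
\end{equation}

\smallskip\noindent\emph{Step 2: passing to the witness.}
Consider any $(k-1)$-gap of radius $b_1\leq1$ and width $\delta_1\geq(1-O(\eps))\delta$. Denote its outer point by $x_1\in O_l^{k-1}$, its inner point by $x_1'$, and its witness by $y_1\in O_m^{k-2}$. Put $s_1:=|y_1-p_m|$. We claim that
\begin{equation}\label{eq:succ}
b_1-|x_1-y_1|\geq(1-O(\eps))\delta,\qquad\frac\delta2\leq1-s_1=O(\omega^2)(|g|+\delta).
\end{equation}

Let $a_1:=b_1-\delta_1$, which is at least $1/2$ by Step 1. By \eqref{eq:H}, the point $x_1^-$ lies on $[p_l,x_1']$, within $O(\eps\delta)$ of $x_1'$. By \eqref{eq:minus} and \eqref{eq:rival},
\begin{equation}\label{eq:s1}
s_1\leq\dist(y_1,[p_l,x_1^-])\leq a_1+O(\eps\delta)\leq1-\delta/2.
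\end{equation}
Let $\varphi$ be the cosine of the angle at $x_1'$ between $p_l$ and $y_1$. We have $\varphi<1$, because $y_1\neq p_l$. The law of cosines gives $b_1^2-|x_1-y_1|^2=2a_1\delta_1(1-\varphi)$. Therefore
\[
D:=b_1-|x_1-y_1|\geq\frac{a_1}{b_1}\,\delta_1(1-\varphi)\geq(1-O(\eps))(1-\varphi)\delta.
\]
By \eqref{eq:rival}, $I_m$ misses the interior of $B(x_1,b_1)$. So a full $(k-2)$-gap at $y_1$ has radius $s_1$ and width at least $D$.

Suppose that $\varphi\geq\eps$. The foot of the perpendicular from $y_1$ to the line $p_lx_1$ is at distance $a_1\varphi\geq\eps/2$ from $x_1'$, so it lies in $[p_l,x_1^-]$. By \eqref{eq:s1}, $s_1^2\leq1-\varphi^2$. Now \eqref{eq:H} gives
\[
(1-O(\eps))(1-\varphi)\leq(1-\varphi^2)^{\gamma/2}.
\]
Dividing by $1-\varphi^2$ we get $(1-\varphi^2)^{\gamma/2-1}\geq1/3$, and so $\varphi=O(\gamma^{-1/2})=O(\eps)$.

Thus $\varphi\leq O(\eps)$ in all cases, and $D\geq(1-O(\eps))\delta$. Applying \eqref{eq:wide} to the gap at $y_1$ completes the proof of \eqref{eq:succ}.

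\smallskip\noindent\emph{Step 3: the number $g$ is positive and much larger than $\delta$.}
Apply \eqref{eq:succ} to $G$. It gives $\delta/2=O(\omega^2)(|g|+\delta)$, and hence $\delta=O(\omega^2)|g|$. On the other hand, by \eqref{eq:minus},
\[
\dist(I_i,I_j)\leq|x^--y^-|\leq\eps\delta+(1-\delta)+(1+\eps)\delta,
\]
so $g\geq-2\eps\delta$. Together these force $g>0$, and
\begin{equation}\label{eq:small}
\delta=O(\omega^2g),\qquad1-|y-p_j|=O(\omega^2g).
\end{equation}

\smallskip\noindent\emph{Step 4: an almost closest pair.}
Choose $q\in I_i$ and $q'\in I_j$ with $|q-q'|\leq1-g/2$, and put
\[
w:=y-x',\qquad f:=q-x',\qquad e:=q'-y.
\]
Then $|w|=1-\delta$. By \eqref{eq:rival} we have $|q'-p_j|\leq1$, so $|e|\leq2$. Since $G$ is full, $y$ is the point of the convex set $O_j^{k-1}$ nearest to $x'$. This set contains $q'$, so $\ip we\geq0$.

The point $(1-\omega)x^-+\omega q\in I_i$ is within $\delta$ of $x'+\omega f$. By \eqref{eq:rival} and \eqref{eq:small}, $|w-\omega f|\geq1-O(\omega^2g)$. Squaring gives
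\[
\ip wf\leq O(\omega)(g+|f|^2).
\]
Next, expand $|w+e-f|^2=|q'-q|^2\leq1-g/2$ and use $|f|^2\leq2|e|^2+2|e-f|^2$. We obtain
\[
2\ip we+|e-f|^2+\frac g2\leq O(\omega)\bigl(g+|e|^2+|e-f|^2\bigr).
\]
For small $\omega$ the first and last terms on the right are absorbed by the left side. Thus
\begin{equation}\label{eq:flat}
\ip we=O(\omega)|e|^2,\qquad g=O(\omega)|e|^2,\qquad\delta=O(\omega^3)|e|^2.
\end{equation}
In particular $e\neq0$.

\smallskip\noindent\emph{Step 5: a second witness.}
By \eqref{eq:flat}, the segment $[y,q']$ is almost tangent to the ball $B(x,1)$. We use this to find a single constraint on $p_j$ which is almost tight along the whole segment.

Let $t:=\eps\delta/(\omega|e|^2)$, so that $0<t\leq\omega$. We have $\ip{y-x}e\leq\ip we+2\delta=O(\omega)|e|^2$. Therefore
\[
|y+te-x|^2\leq|y-x|^2+O(\eps\delta).
\]
Since $|y-x|\geq1-2\delta\geq1/2$, the first part of \eqref{eq:succ} yields $|y+te-x|<1-\tilde\delta$ for some $\tilde\delta=(1-O(\eps))\delta$.

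Let $\tilde y$ be obtained by moving $y$ a distance $\tilde\delta$ towards $p_j$. The point $y_t:=(1-t)\tilde y+tq'$ is within $\tilde\delta$ of $y+te$. So it lies in the interior of $B(x,1)$, and by \eqref{eq:rival} it is not in $I_j^{k-1}=\Dom(O^{k-2})_j$. Hence there are $m\sim j$ and $z\in O_m^{k-2}$ such that the affine function
\[
\Phi(\xi):=|\xi-p_j|^2-|\xi-z|^2
\]
is positive at $y_t$. It is nonpositive on $I_j^{k-1}$, and in particular at $q'$ and at $y^-$. Consequently
\[
\Phi(\tilde y)>-t\,\Phi(q')\geq0.
\]
This implies $|z-p_j|<2|\tilde y-p_j|\leq2$, so $\Phi$ is $4$-Lipschitz. Since $|\tilde y-y^-|=O(\eps\delta)$ and $\Phi(y^-)\leq0<\Phi(\tilde y)$, both values are $O(\eps\delta)$. By the choice of $t$,
\begin{equation}\label{eq:tight}
\Phi(y^-)=O(\omega)|e|^2,\qquad\Phi(q')=O(\omega)|e|^2.
\end{equation}

The function $\Phi$ vanishes at a point between $p_j$ and $\tilde y$. So $z$ is the witness of a $(k-1)$-gap with outer point $y$ and width greater than $\tilde\delta$. By \eqref{eq:succ} and \eqref{eq:flat},
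\[
|z-p_m|^2\geq1-O(\omega)|e|^2.
\]
On the other hand, the midpoint $c$ of $y^-$ and $q'$ lies in $I_j$, and both of these points lie in $B(p_j,1)$. By \eqref{eq:rival}, the parallelogram law, \eqref{eq:tight} and \eqref{eq:flat},
\begin{align*}
|z-p_m|^2\leq|z-c|^2&=|c-p_j|^2-\Phi(c)\\
&\leq1-\tfrac14|y^--q'|^2+O(\omega)|e|^2\leq1-\tfrac14|e|^2+O(\omega)|e|^2.
\end{align*}
For small $\omega$ the two estimates contradict each other.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:Rate}}]
We may assume that $x\notin I_i^k$. Let $G$ be a full $k$-gap at $x$, of width $\delta_0\leq M$, and take
\[
\eta:=\delta_0^2\,(4M)^{-2\gamma-1}.
\]
Consider gaps with radius in $[1/4,M]$. All the distances $\dist(I^l_i,I^l_j)$ lie in $[0,M]$. So each term of the sum in the potential has absolute value at most $\log(4M/\eta)$, and there are fewer than $n^2/2$ terms. For any two such gaps and any two indices, the quotients of potential by width therefore differ by a factor of at most
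\[
(4M)^\gamma(4M/\eta)^{1/2}=\delta_0/\eta.
\]
Hence such a gap with potential at least $(1+\eps)^r\Psi_k(G)$ has width at least $(1+\eps)^r\eta$.

It follows that Lemma \ref{lem:Potential} can be applied $r=\lfloor(k-1)/2\rfloor$ times in succession. The width of the last gap is at most $M$, so $(1+\eps)^r\eta\leq M$. Thus
\[
\dist(x,I_i^k)\leq\delta_0\leq(4M)^{\gamma+1}(1+\eps)^{-r/2}.
\]
Since $\eps^{-1}$ is a constant multiple of $n^2$ and $\gamma=\eps^{-2}$, the assertion follows.
\end{proof}

\subsection{The polynomial space algorithm}

\begin{proof}[{\bf Proof of Theorem \ref{thm:Main}}]
Hardness follows from Theorem \ref{thm:Hard}(a), with $q=9e_1$ and error margin $1$.

For the upper bound, let $\eps$ again denote the margin given in the input. Rescale so that all $p_i$ have integer coordinates, and decrease $\eps$ if necessary so that $\eps\leq1$. Let $M$ be an integer of polynomial length which exceeds the diameter of $\{q,p_1,\ldots,p_n\}$ by at least $1$. There is $k$, polynomial in the input length, for which the bound of Theorem \ref{thm:Rate} is at most $\eps/8$. Put $H:=4^kM$.

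\smallskip\noindent\emph{Truncation.}
Let $S^0:=I^0$ and $S_i^{t+1}:=B(p_i,H)\cap\Dom(S^t)_i$. We claim that for $t\leq2k$ the sets $S_i^t$ and $\Dom^t(I^0)_i$ agree within $B(p_i,2^{-t}H)$. Both tuples are contained in $O^0$. If $i\sim j$, $x\in B(p_i,r)$, $y\in O^0_j$ and $|x-y|<|x-p_i|$, then
\[
|y-p_j|\leq|y-p_i|\leq2r.
\]
So membership within radius $r$ depends only on the previous tuple within radius $2r$, and the claim follows by induction. In particular, $S_i^{2k}$ and $I_i^k$ agree within $B(p_i,M)$.

\smallskip\noindent\emph{Discretization.}
Let $1/\eta$ be a positive integer. Put $T^0:=I^0$ and
\[
T_i^{t+1}:=\eta\mathbb Z^d\cap B(p_i,H)\cap\Dom(T^t)_i.
\]
These sets contain $p_i$ and lie in $O^0_i$. Let $\rho_t$ be the largest Hausdorff distance between $S_i^t$ and $T_i^t$.

For a set $A$ with $\dist(p,A)\geq1/2$, we have $x\in\dom(p,A)$ if and only if
\[
2\Bigl\langle x-p,\frac{y-p}{|y-p|^2}\Bigr\rangle\leq1\quad\text{for all }y\in A.
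\]
The map $y\mapsto(y-p)/|y-p|^2$ is $4$-Lipschitz on $\{|y-p|\geq1/2\}$. Suppose that $A$ and $A'$ are two such sets at Hausdorff distance at most $\rho$. Then the homothety with center $p$ and ratio $1/(1+8H\rho)$ maps $B(p,H)\cap\dom(p,A)$ into $B(p,H)\cap\dom(p,A')$. It moves each point by at most $8H^2\rho$.

Next, let $K$ be a convex set with $B(p,1/4)\subseteq K\subseteq B(p,H)$, and suppose that $4d\eta\leq1$. Moving a point of $K$ a fraction $4d\eta$ of the way to $p$ gives the center of a ball of radius $d\eta$ inside $K$. That ball contains a grid point. Together these two observations give
\[
\rho_0=0,\qquad\rho_{t+1}\leq8H^2\rho_t+5Hd\eta.
\]
So $\rho_{2k}\leq\eps/8$ for some $\eta$ with polynomially many bits.

\smallskip\noindent\emph{The algorithm.}
Membership in $T_i^{t+1}$ is decided by running through the grid points of the balls $B(p_j,H)$, $j\sim i$, and testing each of them recursively for membership in $T_j^t$. The recursion has depth $2k$, and each level uses polynomial space. Accept if and only if, for some $p_i\in P_1$, a point of $T_i^{2k}$ is within $\eps/2$ of $q$.

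If $q\in R_1$, then $q\in Z_i\subseteq O_i^k$ for some $p_i\in P_1$. By Theorem \ref{thm:Rate}, some point of $I_i^k$ is within $\eps/8$ of $q$. This point lies in $B(p_i,M)$, hence in $S_i^{2k}$, and the algorithm accepts.

Conversely, if the algorithm accepts, then a point of $S_i^{2k}$ is within $5\eps/8$ of $q$ for some $p_i\in P_1$. It lies in $B(p_i,M)$, hence in $I_i^k\subseteq R_1$. So $\dist(q,R_1)<\eps$, and by the promise $q\in R_1$.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:End}

\begin{remark}
The hard instances have coordinates with polynomially many bits, and the ratio between their largest and smallest distances is exponential. There is therefore no conflict with the good behavior observed in \cite{Reem} on well separated sites. We do not know whether the problem remains \PSPACE-hard in $\R^3$ when the coordinates are integers bounded by a polynomial in $n$.
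\end{remark}

\begin{remark}
The reduction uses two coordinates for the skeleton and a third one for the argument of the functions $F_k$. It gives no lower bound in the plane.
\end{remark}

\begin{remark}
For boundedness we have proved hardness only. The algorithm above needs an error margin, and we do not know whether the boundedness of a region, or exact membership in it, is decidable.
\end{remark}

\begin{remark}
It would be interesting to know whether the number of faces in $\R^3$ is bounded by a function of $n$ alone and, if so, whether the exponential growth in Theorem \ref{thm:Faces} is the true order.
\end{remark}

\end{document}
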